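\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{How much overreaction is socially valuable?\\ Sharp bounds and the global shape of welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bizzarri and d'Arienzo (2024) show that, when traders learn from prices, a small diagnostic bias $\theta$ can raise welfare, while a sufficiently large one lowers it. We study the whole range of $\theta$, and we let traders differ in costs and in the precision of their information. Let $\beta$ be the slope of inverse supply and $\gamma$ the aggregate trading cost. Welfare falls with $\theta$ for $\theta\ge 1/2$ and rises for $\theta\le-\beta/(\beta+\gamma)$, and the optimal bias always has the sign of the marginal welfare effect at $\theta=0$. Welfare is single-peaked if $\beta\le5\gamma$, and it can have two peaks otherwise. Overreaction removes at most $5.3\%$ of the Bayesian welfare loss when traders are identical, and at most $14.53\%$ in general. The constants behind all these bounds are explicit and optimal. For identical traders we also find sharp thresholds that determine the sign of the optimal tax on speculators.
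\end{abstract}

\section*{Introduction}

A trader who acts on her private information makes the price more informative for everybody else, and she is not paid for it. A bias that leads traders to act too strongly on what they know may therefore be good for the market. How large can such a useful bias be, and how much can it achieve? Does the effect of a small bias tell us anything about the effect of a large one?

\citet{BdA} introduce diagnostic expectations \citep{BGS} in the market game of \citet{Vives}, where a learning externality competes with a pecuniary externality. Their main result has two parts.\footnote{It is their Proposition 3. We use the numbering of the arXiv version throughout.} First, at the Bayesian benchmark $\theta=0$, the marginal effect of the bias $\theta$ is determined by which externality prevails. Second, each economy has thresholds $\theta_*$ and $\theta^*$ such that welfare increases below $\theta_*$ and decreases above $\theta^*$. The thresholds are obtained from limits, so their size is unknown, and so is the behavior of welfare between them. In the two examples that they plot, the thresholds coincide.

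We make both parts global and quantitative, and we drop the assumption that traders are identical. Our main result is Proposition \ref{main}. In every economy one can take $\theta^*=1/2$ and $\theta_*=-\beta/(\beta+\gamma)$, and neither value can be improved. The marginal effect at $\theta=0$ gives the sign of the globally optimal bias. The natural conjecture that welfare is single-peaked, so that one can take $\theta_*=\theta^*$, is true for all information structures in the model if and only if $\beta\le5\gamma$. For identical traders, Proposition \ref{identical} lists all the parameters at which it fails. In those cases welfare has exactly two peaks, and the optimal bias jumps as the noise in supply varies.

We then ask how much is at stake (Proposition \ref{size}). A market with $\theta\ge0.8393$ always does worse than a Bayesian one, and a market with $\theta\ge1$ does worse than one in which nobody uses any information. With identical traders, overreaction removes less than $5.3\%$ of the Bayesian welfare loss. For comparison, \citet{BGLS} estimate $\theta\approx0.9$ from analysts' forecasts, although in a dynamic model different from this one. Finally, Propositions \ref{tax} and \ref{tax2} replace the ``large enough'' and ``small enough'' conditions in the tax results of \citet{BdA} with explicit ones.

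The method is to index equilibria by the informativeness of the price rather than by the bias. The fixed-point problem then disappears, and heterogeneity enters through a single concave function.

Our work is related to three literatures. The first studies the efficient use of dispersed information. The split of the welfare loss into an aggregate error and a dispersion term comes from \citet{AP} and \citet{Vives}, and the analysis of the two externalities comes from \citet{Vives}. The second studies useful biases in social learning. \citet{BW} show that overconfident agents can benefit a group, and \citet{Arieli} show that underrating the information of others helps when it is mild. These are models of sequential choice, with no prices. The third studies corrective taxes: see \citet{PSV} for Bayesian traders and \citet{Davila} for traders who disagree. The model with diagnostic traders, and the observation that their bias can have a social value, are due to \citet{BdA}, who adapt the equilibrium concept of \citet{BGKS}. We are not aware of later work that strengthens their welfare result.

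Section \ref{model} presents the model and Section \ref{equilibrium} the equilibrium. Section \ref{effect} contains the results and Section \ref{conclusion} concludes. Proofs are in the Appendix.

\section{The model}\label{model}

\paragraph{Informed agents} One asset has value $V\sim\mathcal N(0,\tau_0^{-1})$. Speculator $i\in[0,1]$ observes $s_i=V+\varepsilon_i$, with $\varepsilon_i\sim\mathcal N(0,\tau_i^{-1})$. She earns $(V-p)D_i-\gamma_iD_i^2/2$ from a position $D_i$ at price $p$. The maps $i\mapsto\gamma_i$ and $i\mapsto\tau_i$ are measurable, positive, bounded and bounded away from zero. We write
\[
\frac1\gamma=\int\frac{\dd i}{\gamma_i},\qquad \av{f_i}=\int\frac{\gamma}{\gamma_i}f_i\,\dd i,\qquad \overline D=\int D_i\,\dd i,
\]
so that $\av{\cdot}$ is an average. As usual, idiosyncratic noise averages out in integrals over $i$. The economy is \emph{homogeneous} if $\gamma_i=\gamma$ and $\tau_i=\tau_\varepsilon$ for all $i$. This is the case studied by \citet{BdA}.

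\paragraph{Diagnostic expectations} Let $M_i=\EE(V\mid s_i,p)$ be the Bayesian posterior mean, and let $\overline M=\av{M_i}$. Speculator $i$ acts as if the mean of $V$ were $M_i+\theta(M_i-\EE V)=qM_i$, where
\[
q=1+\theta,\qquad \theta\in(-1,\infty).
\]
She overreacts if $\theta>0$ and underreacts if $\theta<0$.

\paragraph{Liquidity suppliers} Inverse supply is $p=-\mu_S-S+\beta\overline D$, with $\beta>0$ and $S\sim\mathcal N(0,\tau_S^{-1})$. The variables $V$, $S$ and the $\varepsilon_i$ are independent. We put $b=\beta/\gamma$.

\paragraph{Equilibrium} Each speculator submits the schedule $D_i=(qM_i-p)/\gamma_i$, which is optimal given her beliefs, and the price clears the market. Like \citet{Vives} and \citet{BdA}, we consider linear equilibria, in which $p$ is affine in $(V,S)$.

\paragraph{The welfare measure} Welfare is total surplus under the true distribution:
\[
W=\EE\left[\Big(V+\mu_S+S-\frac\beta2\overline D\Big)\overline D-\frac12\int\gamma_iD_i^2\,\dd i\right].
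\]
The first best has $D_i=(\gamma/\gamma_i)D^o$, with $D^o=(V+\mu_S+S)/(\beta+\gamma)$. Completing squares, the loss from the first best is
\begin{equation}\label{WL}
WL=\frac{\beta+\gamma}2\,\EE(\overline D-D^o)^2+\frac12\,\EE\int\gamma_i\Big(D_i-\frac\gamma{\gamma_i}\overline D\Big)^2\dd i .
\end{equation}
We use the normalized loss $\ell=2(\beta+\gamma)\tau_0WL$. If speculators trade on the prior alone, then $\ell=1$. We therefore call $I=1-\ell$ the \emph{value of information}. An \emph{optimal bias} is a global maximizer of $W(\theta)$. Welfare is \emph{single-peaked} if it strictly increases up to some $\theta$ and strictly decreases afterwards.

\section{Equilibrium characterization}\label{equilibrium}

Let $\tau=1/Var(V\mid p)$, and measure the informativeness of the price by $Y=(\tau-\tau_0)/\tau_0$. Put $e_i=\tau_i/\tau_0$, $k=b^2\tau_S/\tau_0$, and
\[
h(Y)=\av{\frac1{1+Y+e_i}},\qquad \kappa(Y)=\av{\frac{e_i}{1+Y+e_i}}=1-(1+Y)h(Y).
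\]
Here $\kappa$ is the average Bayesian weight on the private signal. Two statistics of the Bayesian posteriors will matter:
\[
R=\tau_0\av{\EE M_i^2},\qquad \Delta=\tau_0\,\EE\av{(M_i-\overline M)^2}.
\]
The first is the average share of the variance of $V$ that a speculator can explain. The second measures disagreement.

\begin{prop}\label{eq}
There is a unique linear equilibrium. In it, $Y$ is the unique positive solution of
\begin{equation}\label{fixed}
Y=kq^2\kappa(Y)^2,
\end{equation}
and $R=1-h(Y)$, $\Delta=\kappa(Y)h(Y)$.
\end{prop}

\subsection{Properties of the equilibrium}

Equation \eqref{fixed} gives $q=\sqrt{Y/k}/\kappa(Y)$, a smooth increasing bijection of $(0,\infty)$. So every equilibrium quantity is an explicit function of $Y$. Define
\begin{equation}\label{J}
J=\frac{Yh}{\kappa}=\frac R\kappa-1=kq^2\Delta,\qquad \Omega=\frac R{1-R}=\frac1h-1 .
\end{equation}
The three expressions for $J$ agree because of \eqref{fixed} and $R=\kappa+Yh$.

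\begin{lemma}\label{curv}
\begin{enumerate}
\item As functions of $Y$, the quantities $R$, $J$, $q$ have positive derivatives, and $\kappa$, $\Delta$ have negative derivatives. Moreover $\Delta<R$, $\Omega(0)>0$, $\Omega'\ge1$ and $\Omega''\le0$.
\item The elasticities $\dd\ln Y/\dd\ln q$ and $\dd\ln R/\dd\ln q$ lie in $(0,2)$.
\item As functions of $R$, $J$ has a positive second derivative and $q^2$ is convex.
\end{enumerate}
\end{lemma}

\section{The effect of overreaction}\label{effect}

\subsection{The Bayesian benchmark}

We say that \emph{the learning externality prevails} if $W'(0)>0$, and that \emph{the pecuniary externality prevails} if $W'(0)<0$. In a homogeneous economy this is the usual terminology. By Proposition 3 of \citet{BdA}, the two cases correspond to a Bayesian loading on private signals that is, respectively, below and above the second-best loading. A subscript $B$ will denote equilibrium values at $\theta=0$.

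\subsection{Welfare decomposition}

\begin{lemma}\label{decomp}
In equilibrium,
\begin{equation}\label{I}
I=(1-\theta^2)R-bq^2\Delta=(1-\theta^2)R-\frac bkJ .
\end{equation}
With $X=(1+J)\sqrt Y$, we also have
\begin{equation}\label{ell}
\ell=\Big(1-\frac X{\sqrt k}\Big)^2+\frac{J(1+b+J)}k .
\end{equation}
\end{lemma}

Formula \eqref{I} displays three effects of a higher $\theta$. Traders know more, because $R$ rises. They waste a share $\theta^2$ of what they know. And their trades become more dispersed, because $J$ rises. The first equality in \eqref{I} uses neither normality nor the linearity of the equilibrium.

\subsection{Welfare effect}

\begin{prop}\label{main}
Parts 1--3 hold in every economy, homogeneous or not.
\begin{enumerate}
\item $W'(\theta)<0$ for all $\theta\ge\frac12$, and $W'(\theta)>0$ for all $\theta\le-\frac{\beta}{\beta+\gamma}$.
\item Every optimal bias has the sign of $W'(0)$. More precisely:
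\begin{enumerate}
\item If $W'(0)>0$, there is a unique optimal bias $\theta^o\in(0,\frac12)$. We have $W'>0$ on $[0,\theta^o)$, $W'<0$ on $(\theta^o,\infty)$, and $W(\theta)<W(0)$ for all $\theta<0$.
\item If $W'(0)=0$, then $W'<0$ on $(0,\infty)$ and $0$ is the unique optimal bias.
\item If $W'(0)<0$, then $W'<0$ on $[0,\infty)$ and every optimal bias lies in $(-\frac\beta{\beta+\gamma},0)$.
\end{enumerate}
\item If $\beta\le5\gamma$, then $W'$ has exactly one zero, and welfare is single-peaked.
\item The constants are optimal, even for homogeneous economies. For any $\beta$ and $\gamma$, as the precisions vary, the optimal bias has supremum $\frac12$ and infimum $-\frac\beta{\beta+\gamma}$. If $\beta>5\gamma$, there are precisions for which welfare has two local maxima.
\end{enumerate}
\end{prop}

The number $1/2$ has a simple origin. The precision of the price signal grows at most like $(1+\theta)^2$, and so does $R$. The first term of \eqref{I} therefore grows at most like $(1-\theta^2)(1+\theta)^2$, which peaks at $\theta=1/2$.

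Both examples plotted by \citet{BdA} have $\beta<\gamma$, so part 3 explains why their thresholds coincide. Part 2 needs no restriction on $\beta$. Even when welfare has several peaks, at most one of them involves overreaction, and that one is the highest.

For homogeneous economies we can describe all cases. Let
\[
u=\frac{\tau_0}{\tau_\varepsilon},\qquad m=ku=\frac{\beta^2\tau_S}{\gamma^2\tau_\varepsilon},\qquad
\bar b(u)=\min_{y>1/3}\frac{(1+3y)^3/u+6y^2+3y+1}{3y-1},
\]
and
\[
g(y)=\sqrt y\left(1+y+u\,\frac{1+b+2y}{1+3y}\right).
\]
In these economies $J=uY=(\tau-\tau_0)/\tau_\varepsilon$, and \eqref{fixed} reads
\begin{equation}\label{fixedh}
\sqrt J\,(1+u+J)=q\sqrt m .
\end{equation}

\begin{prop}\label{identical}
In a homogeneous economy $W'(\theta)$ has the sign of $\sqrt m-g(J)$. Moreover:
\begin{enumerate}
\item $W'(0)$ has the sign of $m-b(1+u+b)^2$.
\item As $\tau_S$ varies, the largest value of the optimal bias is
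\[
\frac{u}{2u+4+6b+2\sqrt{3(1+3b)(1+b+u)}} .
\]
As $\tau_S\to0$, the optimal bias tends to $-ub/(1+u+ub)$.
\item We have $5+27/u\le\bar b(u)\le5+32/u$. If $b\le\bar b(u)$, welfare is single-peaked for every $\tau_S$.
\item If $b>\bar b(u)$, then $g$ has exactly two critical points $y_1<y_2$. Welfare has exactly two local maxima if $g(y_2)<\sqrt m<g(y_1)$, and it is single-peaked otherwise. The optimal bias is unique except at one value of $\tau_S$, where it jumps upward from one negative value to another.
\end{enumerate}
\end{prop}

For an example, take $\gamma=\tau_\varepsilon=1$, $\beta=49$, $\tau_0=100$ and $\tau_S=625$. Then
\[
g(1)=1302>\sqrt m=1225>g(49)=1050,
\]
so welfare has two peaks. They lie at $\theta\approx-0.97$ and $\theta\approx0.04$, with a trough at $\theta\approx-0.90$. At the first peak traders almost ignore their information, which avoids costly dispersion. At the second the price is informative enough to pay for that dispersion.

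\subsection{The size of the social value}

Let $\hat\theta=0.83928\ldots$ be such that $1+\hat\theta$ is the real root of $q^3=q^2+q+1$.

\begin{prop}\label{size}
In every economy:
\begin{enumerate}
\item $W(\theta)<W(0)$ for all $\theta\ge\hat\theta$, and $I(\theta)<0$ for all $\theta\ge1$.
\item If $I(0)\le0$, every $\theta>0$ is worse than $\theta=0$. If $I(0)>0$, then for $0<\theta<1$
\[
I(\theta)<(1+\theta)^3(1-\theta)\,I(0)\le\tfrac{27}{16}\,I(0).
\]
\item For all $\theta\ge0$,
\[
\frac{WL(\theta)}{WL(0)}>6\sqrt[3]4-\tfrac92\sqrt[3]2-3=0.85476\ldots
\]
If the economy is homogeneous, then for all $\theta\ge0$,
\[
\frac{WL(\theta)}{WL(0)}>\frac{24\sqrt3-16}{27}=0.94700\ldots
\]
\end{enumerate}
For any $\beta$ and $\gamma$, none of these five constants can be improved.
\end{prop}

There is no similar bound for underreaction. In a homogeneous economy, fix $u$ and $m$ and let $b\to\infty$. By \eqref{ell}, $\ell(0)\to\infty$, while $\ell(\theta)\to1$ as $\theta\to-1$ for each $b$. So underreaction can remove almost all of the Bayesian loss.

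\subsection{Policy}

In this subsection the economy is homogeneous. Following \citet{BdA}, a trade of size $D$ is charged $\delta D^2/2$ and the revenue is rebated lump sum, so the loss is still \eqref{WL}. A negative $\delta$ is a subsidy.

\subsubsection{Tax on informed traders}

Here the speculators' cost becomes $\gamma+\delta$, with $\delta>-\gamma$. Proposition 6 of \citet{BdA} signs the effect of a small tax when $\theta$ is extreme or zero. The next result gives the exact meaning of ``extreme'', and it covers interventions of any size.

\begin{prop}\label{tax}
An optimal $\delta$ exists.
\begin{enumerate}
\item If $\theta\ge\frac{\beta+\gamma}{\beta+2\gamma}$, then $\partial W/\partial\delta>0$ on $(-\gamma,0]$. Every subsidy is harmful, and every optimal $\delta$ is positive.
\item If $\theta\le-\frac{\beta(\beta+\gamma)}{\beta^2+\beta\gamma+\gamma^2}$, then $\partial W/\partial\delta<0$ on $[0,\infty)$. Every tax is harmful, and every optimal $\delta$ is negative.
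\item For every $\theta$ strictly between these thresholds, $\partial W/\partial\delta$ at $\delta=0$ takes both signs as the precisions vary.
\end{enumerate}
\end{prop}

\subsubsection{Tax on both sides}

Now the slope of inverse supply also changes, to $\beta+\delta$, and $\delta>-\min\{\beta,\gamma\}$.

\begin{prop}\label{tax2}
\begin{enumerate}
\item At $\delta=0$, the derivative $\partial W/\partial\delta$ has the sign of
\[
2b\theta(1+J)(1+3J)+ub\big[\theta(1+b^2)+b^2-1\big]+uJ\big[\theta(b^2+2b-1)+1-b^2\big].
\]
It is positive for all precisions if and only if $\theta>0$ and both square brackets are nonnegative.
\item Under either tax scheme, for $\theta$ close to $-1$ the optimal $\delta$ is unique and negative, and it tends to $0$ as $\theta\to-1$. Hence the optimal tax is never increasing in $\theta$ on the whole of $(-1,\infty)$.
\end{enumerate}
\end{prop}

If $b\ge\sqrt2-1$, part 1 shows that a small tax on both sides helps whenever $\theta\ge1$. If $b<\sqrt2-1$, the threshold for a ``large enough'' bias in Proposition 5 of \citet{BdA} cannot be chosen independently of the precisions. Part 2 shows that the increasing pattern in their Figure 2 does not extend to all $\theta$. When traders hardly use their information, little is left for a subsidy to correct.

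\section{Conclusion}\label{conclusion}

In this market the social value of overreaction is tightly limited. The optimal bias is below one half, and it recovers only a small part of the Bayesian welfare loss. The comparison of the two externalities at the Bayesian benchmark always identifies the right direction for the bias, but single-peakedness is guaranteed only when $\beta\le5\gamma$. We have kept the restriction to linear equilibria and to a bias common to all traders. We have also not counted the peaks in the underreaction region when traders are heterogeneous and $\beta>5\gamma$.

\begin{thebibliography}{99}
\bibitem[Angeletos and Pavan(2007)]{AP} Angeletos, G.-M. and Pavan, A. (2007). Efficient use of information and social value of information. \emph{Econometrica}, 75(4).
\bibitem[Arieli et al.(2023)]{Arieli} Arieli, I., Babichenko, Y., M\"uller, S., Pourbabaee, F. and Tamuz, O. (2023). The hazards and benefits of condescension in social learning. arXiv:2301.11237.
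\bibitem[Bernardo and Welch(2001)]{BW} Bernardo, A. and Welch, I. (2001). On the evolution of overconfidence and entrepreneurs. \emph{Journal of Economics \& Management Strategy}, 10(3).
\bibitem[Bizzarri and d'Arienzo(2024)]{BdA} Bizzarri, M. and d'Arienzo, D. (2024). The social value of overreaction to information. \emph{Journal of Mathematical Economics}, 115, 103067. arXiv:2403.08532.
\bibitem[Bordalo et al.(2018)]{BGS} Bordalo, P., Gennaioli, N. and Shleifer, A. (2018). Diagnostic expectations and credit cycles. \emph{Journal of Finance}, 73(1).
\bibitem[Bordalo et al.(2019)]{BGLS} Bordalo, P., Gennaioli, N., La Porta, R. and Shleifer, A. (2019). Diagnostic expectations and stock returns. \emph{Journal of Finance}, 74(6).
\bibitem[Bordalo et al.(2021)]{BGKS} Bordalo, P., Gennaioli, N., Kwon, S. and Shleifer, A. (2021). Diagnostic bubbles. \emph{Journal of Financial Economics}, 141(3).
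\bibitem[D\'avila(2023)]{Davila} D\'avila, E. (2023). Optimal financial transaction taxes. \emph{Journal of Finance}, 78(1).
\bibitem[Pavan et al.(2022)]{PSV} Pavan, A., Sundaresan, S. and Vives, X. (2022). (In)efficiency in information acquisition and aggregation through prices. CEPR Discussion Paper 17025.
\bibitem[Vives(2017)]{Vives} Vives, X. (2017). Endogenous public information and welfare in market games. \emph{Review of Economic Studies}, 84(2).
\end{thebibliography}

\appendix
\section*{Appendix}
\section{Proofs}

\subsection{Proof of Proposition \ref{eq}}

Aggregate demand is $\overline D=(q\overline M-p)/\gamma$, so market clearing reads
\begin{equation}\label{clear}
(1+b)p=bq\overline M-\mu_S-S .
\end{equation}
Let $p=P_0+P_1V+P_2S$. If $P_1=0$, then $\overline M=\kappa(0)V$, and \eqref{clear} gives $P_1>0$. If $P_1\ne0=P_2$, then $\overline M=V$, and \eqref{clear} gives $P_2\ne0$. Both are contradictions, so $0<Y<\infty$.

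With $\widehat V=\EE(V\mid p)$ and $\kappa_i=e_i/(1+Y+e_i)$, we have $M_i=\kappa_is_i+(1-\kappa_i)\widehat V$. Then \eqref{clear} becomes
\[
(1+b)p-bq(1-\kappa)\widehat V+\mu_S=bq\kappa V-S=:\zeta .
\]
The left side is affine in $p$ and $\zeta$ is not constant, so $p$ and $\zeta$ carry the same information. Hence $\tau=\tau_0+(bq\kappa)^2\tau_S$, which is \eqref{fixed}. This equation has exactly one positive solution because $\kappa$ is positive and decreasing. Conversely, given that solution, the display with $\widehat V=\EE(V\mid\zeta)$ defines $p$ as a strictly increasing affine function of $\zeta$. This price is an equilibrium.

Finally, $\tau_0\EE M_i^2=1-1/(1+Y+e_i)$, so $R=1-h$. From $M_i-\overline M=(\kappa_i-\kappa)(V-\widehat V)+\kappa_i\varepsilon_i$ and $\kappa_i^2/e_i=\kappa_i(1-\kappa_i)/(1+Y)$ we get
\[
\Delta=\frac{\av{(\kappa_i-\kappa)^2+\kappa_i(1-\kappa_i)}}{1+Y}=\frac{\kappa(1-\kappa)}{1+Y}=\kappa h .
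\]
\qed

\subsection{Proof of Lemma \ref{curv}}

Let $h_n=\av{(1+Y+e_i)^{-n}}$. Then $h'=-h_2$ and $h_2'=-2h_3$. By Cauchy--Schwarz, $h^2\le h_2$ and $h_2^2\le hh_3$.

\emph{Part 1.} Clearly $h'<0$ and $\kappa'<0$. This signs the derivatives of $R$, $J=R/\kappa-1$, $q$ and $\Delta$. Next, $\Delta=\kappa h<\kappa\le R$, and $\Omega(0)>0$ because $h(0)<1$. Lastly, $\Omega'=h_2/h^2\ge1$ and $\Omega''=2(h_2^2-hh_3)/h^3\le0$.

\emph{Part 2.} We have $\dd\ln q/\dd\ln Y=\frac12-Y\kappa'/\kappa>\frac12$. Also, $R$ is increasing and concave in $Y$ with $R(0)>0$, so $0<\dd\ln R/\dd\ln Y<1$.

\emph{Part 3.} Since $R$ is increasing and concave in $Y$, $Y$ is increasing and convex in $R$. Moreover, $\dd\kappa/\dd R=1+Y-h/h_2$, whose derivative in $Y$ is $2-2hh_3/h_2^2\le0$. So $\kappa$ is positive, decreasing and concave in $R$. It follows that $\omega=1/\kappa$, as a function of $R$, has $\omega'>0$ and $\omega''\ge0$. Thus $J=R\omega-1$ has second derivative $2\omega'+R\omega''>0$. Finally, $q^2=Y\omega^2/k$ is a product of positive, increasing, convex functions of $R$, so it is convex. \qed

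\subsection{Proof of Lemma \ref{decomp}}

In equilibrium, $\overline D=(q\overline M+\mu_S+S)/(\beta+\gamma)$ and $D_i-\gamma\overline D/\gamma_i=q(M_i-\overline M)/\gamma_i$. So \eqref{WL} gives
\[
\ell=\tau_0\EE(V-q\overline M)^2+(1+b)q^2\Delta .
\]
Since $\EE(VM_i)=\EE M_i^2$, we have $\tau_0\EE(V\overline M)=R$. Also $\tau_0\EE\overline M^2=R-\Delta$. Hence $\ell=1-2qR+q^2R+bq^2\Delta$, which is \eqref{I} because $q(2-q)=1-\theta^2$.

From $1=\kappa+(1+Y)h$ we get
\begin{equation}\label{invkappa}
\frac1\kappa=1+\frac{J(1+Y)}Y .
\end{equation}
Using $R=\kappa(1+J)$ and \eqref{fixed}, we obtain $qR=X/\sqrt k$ and $kq^2R=(1+J)Y/\kappa=X^2+J(1+J)$. Substituting in the expression for $\ell$ gives \eqref{ell}. \qed

\subsection{Proof of Proposition \ref{main}}

Welfare is a positive affine function of $I$, so we may work with $I$ or with $\ell$.

\paragraph{Part 1} Let $\eta=\dd\ln R/\dd\ln q\in(0,2)$. By \eqref{I},
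\[
\frac{\dd I}{\dd q}=R\,[2-2q+(2-q)\eta]-b\,\frac{\dd(q^2\Delta)}{\dd q}.
\]
The last derivative is positive, since $q^2\Delta=J/k$. The bracket is at most $6-4q\le0$ for $\frac32\le q\le2$, and it is negative for $q>2$. So $\dd I/\dd q<0$ for $q\ge\frac32$.

For $q\le1/(1+b)$, the bracket exceeds $2-2q$. Also $\dd(q^2\Delta)/\dd q<2q\Delta<2qR$. Hence $\dd I/\dd q>2R(1-q-bq)\ge0$. In particular an optimal bias exists, and it lies strictly between the two thresholds.

\paragraph{Part 2} Take $R$ as the independent variable and write
\[
I=K(R)-\theta^2R,\qquad K(R)=R-\frac bkJ .
\]
By Lemma \ref{curv}, $K''<0$. Moreover,
\[
\frac{\dd(\theta^2R)}{\dd R}=\theta^2+\frac{\theta}{1+\theta}\,R\,\frac{\dd (q^2)}{\dd R}.
\]
This expression vanishes at $\theta=0$. It is increasing for $\theta\ge0$, because $q^2$ is increasing and convex in $R$. So $\dd I/\dd R$ equals $K'(R_B)$ at $\theta=0$ and is strictly decreasing for $\theta\ge0$. Together with part 1, this proves all the claims about $\theta\ge0$.

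If $W'(0)\ge0$, then $K'(R_B)\ge0$. For $\theta<0$ we have $R<R_B$, so $I(\theta)\le K(R)<K(R_B)=I(0)$. This completes (a) and (b). In case (c), a slightly negative $\theta$ is better than $0$, which is better than every $\theta>0$.

\paragraph{Part 3} A dot denotes $Y\,\dd/\dd Y$. Let $\chi=\dot\Omega/\Omega$. By Lemma \ref{curv}, $0<\chi<1$. Put
\[
z=\frac\chi{1-\chi},\qquad N=1+z+2J .
\]
From \eqref{J} we have $(1+J)/J=\Omega/Y$. Logarithmic differentiation gives
\begin{equation}\label{dots}
\dot J=\frac{J(1+J)}{1+z},\qquad\text{and hence}\qquad \dot X=\frac{\sqrt Y(1+J)N}{2(1+z)}>0 .
\end{equation}

We need three inequalities:
\begin{equation}\label{three}
\dot z\le z,\qquad z\ge J,\qquad Y(1+J)>z-J .
\end{equation}
For the first, $\Omega''\le0$ gives $\dot\chi\le\chi(1-\chi)$, and $\dot z=\dot\chi/(1-\chi)^2$. For the second, $\Omega'\ge1$ gives $\chi\ge Y/\Omega=J/(1+J)$. For the third, $\kappa'<0$ and \eqref{invkappa} show that $J(1+Y)/Y$ has a positive logarithmic derivative. By \eqref{dots}, this means $(1+J)/(1+z)>1/(1+Y)$.

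Differentiating \eqref{ell} and using \eqref{dots},
\begin{equation}\label{G}
\dot\ell=\frac{2\dot X}k\big(G-\sqrt k\big),\qquad G=X+\frac T{\sqrt Y},\qquad T=\frac{J(1+b+2J)}N .
\end{equation}
We show that $\dot G>0$ when $b\le5$. Since $\dot J(N-2J)=J(1+J)$,
\[
\dot T=\frac{2J\dot J}N+\frac{J(1+b+2J)(1+J-\dot z)}{N^2}.
\]
Now $\sqrt Y\dot G=\sqrt Y\dot X+\dot T-T/2$. Using $\dot z\le z$, we obtain
\begin{equation}\label{Gdot}
2N^2\sqrt Y\,\dot G\ \ge\ \frac{Y(1+J)N^3}{1+z}+\frac{4J^2(1+J)N}{1+z}+J(1+b+2J)(1-3z).
\end{equation}
If $z\le\frac13$, the right side is positive. Suppose $z>\frac13$, and let $d=z-J\ge0$. By $b\le5$ and the last inequality in \eqref{three}, the right side of \eqref{Gdot} strictly exceeds
\[
f=\frac{dN^3}{1+z}+\frac{4J^2(1+J)N}{1+z}+J(6+2J)(1-3J-3d).
\]
Use the identities
\[
\frac{(1+J)N}{1+z}=1+3J-\frac{2Jd}{1+z},\qquad \frac{N^3-8J^3}{1+z}=N^2+2JN+4J^2,\qquad N=1+3J+d .
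\]
They give
\begin{align*}
f&=6J(1-J)^2+d(1-10J+13J^2)+d^2(2+8J)+d^3\\
&=2J(1-J)^2+4J(1-J-d)^2+d\big[(1-J)^2+4J^2\big]+d^2(2+4J)+d^3\ \ge\ 0 .
\end{align*}
So $G$ is strictly increasing, and by \eqref{G} the derivative $W'$ has at most one zero. By part 1 it has exactly one, where it changes sign from positive to negative.

\paragraph{Part 4} Let $u\to\infty$ in parts 2--4 of Proposition \ref{identical}. The two expressions in its part 2 tend to $\frac12$ and $-b/(1+b)$, and $\bar b(u)\to5$. The proof of that proposition does not use the present part. \qed

\subsection{Proof of Proposition \ref{identical}}

In a homogeneous economy $\Omega=Y+1/u$, so $z=J=uY$. Thus $\sqrt u\,G=g(J)$, and \eqref{G} shows that $W'$ has the sign of $\sqrt m-g(J)$.

\emph{Part 1.} At $\theta=0$, equation \eqref{fixedh} gives
\[
\sqrt m-g(J_B)=\frac{u\sqrt{J_B}\,(J_B-b)}{1+3J_B}.
\]
By \eqref{fixedh} again, $J_B-b$ has the sign of $m-b(1+u+b)^2$.

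\emph{Part 2.} At a stationary point $\sqrt m=g(J)$, so \eqref{fixedh} gives
\[
\theta=\Theta(J):=\frac{u(J-b)}{(1+J)(1+3J)+u(1+b+2J)} .
\]
Every $J>b$ is stationary for $m=g(J)^2$. Since $\Theta(J)>0$, it is then the global optimum by Proposition \ref{main}(2). Writing $J=b+w$,
\[
\Theta=\frac{u}{3w+2u+4+6b+(1+3b)(1+b+u)/w},
\]
and the maximum over $w>0$ is the stated value. Since $g(J)\ge\sqrt J$, every stationary point has $J\le m$. So, as $\tau_S\to0$, every optimal bias tends to $\Theta(0)=-ub/(1+u+ub)$.

\emph{Part 3.} We have
\[
2\sqrt y\,(1+3y)^2g'(y)=Q(y):=(1+3y)^3+u\big[6y^2+3y+1-b(3y-1)\big].
\]
The polynomial $Q$ is strictly convex on $[0,\infty)$ and positive on $[0,\frac13]$. It is nonnegative on $[0,\infty)$ exactly when $b\le\bar b(u)$. In that case $g$ is strictly increasing and welfare is single-peaked. For $y>\frac13$,
\[
\frac{(1+3y)^3}{3y-1}\ge27,\qquad \frac{6y^2+3y+1}{3y-1}=5+\frac{6(y-1)^2}{3y-1}\ge5 .
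\]
This gives the lower bound on $\bar b(u)$. Taking $y=1$ gives the upper bound.

\emph{Part 4.} If $b>\bar b(u)$, then $Q$ has exactly two positive roots $y_1<y_2$. So $g$ increases from $0$ on $(0,y_1)$, decreases on $(y_1,y_2)$, and then increases to $\infty$. The number of peaks follows.

By \eqref{ell}, $m(\ell-1)=\psi(J)-2\sqrt m\,\phi(J)$, where
\[
\phi(J)=\sqrt J(1+J),\qquad \psi(J)=J(1+J)^2+uJ(1+b+J).
\]
For $\sqrt m\in[g(y_2),g(y_1)]$, let $J_L\le y_1$ and $J_H\ge y_2$ solve $g=\sqrt m$. Let $\Lambda$ be the value of $\psi-2\sqrt m\phi$ at $J_H$ minus its value at $J_L$. It is continuous in $\sqrt m$.

At the left endpoint $\ell$ increases on $[J_L,J_H]$, so $\Lambda>0$. At the right endpoint $\ell$ decreases there, so $\Lambda<0$. In between, the envelope theorem gives $\dd\Lambda/\dd\sqrt m=-2(\phi(J_H)-\phi(J_L))<0$. So the optimum switches from $J_L$ to $J_H$ at exactly one value of $m$. There the optimal bias is not unique, so both optimal values are negative by Proposition \ref{main}(2). \qed

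\subsection{Proof of Proposition \ref{size}}

Let $q>1$ and $\hat q=1+\hat\theta$. Lemma \ref{curv} and \eqref{J} give
\[
Y_B<Y<q^2Y_B,\qquad R<q^2R_B,\qquad J_B<J<q^2J_B .
\]
Also,
\begin{equation}\label{trib}
q^4-2q^3+1=(q-1)(q^3-q^2-q-1)
\end{equation}
is negative on $(1,\hat q)$ and nonnegative on $[\hat q,\infty)$.

\paragraph{Part 1} For $\hat q\le q\le2$ we have $q(2-q)R\le q^3(2-q)R_B\le R_B$. For $q>2$ the left side is negative. Since $J>J_B$, \eqref{I} gives $I(\theta)<I(0)$ in both cases. That $I<0$ for $\theta\ge1$ is immediate from \eqref{I}.

\paragraph{Part 2} The ratio $R/J=\kappa\,\Omega/Y$ is strictly decreasing in $Y$. So, for $1<q<2$,
\[
I(\theta)<\frac J{J_B}\Big[q(2-q)R_B-\frac bkJ_B\Big]\le\frac J{J_B}\,q(2-q)\,I(0).
\]
If $I(0)>0$, use $J/J_B<q^2$ and $q^3(2-q)\le\frac{27}{16}$. If $I(0)\le0$, the middle expression is at most $(J/J_B)I(0)\le I(0)$. The range $q\ge2$ is covered by part 1.

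To see that $\hat\theta$, $1$ and $\frac{27}{16}$ are optimal, take a homogeneous economy, where
\[
I=\frac{(1-\theta^2)(1+J)}{1+u+J}-\frac{ubJ}m .
\]
Fix $J_B$ by setting $m=J_B(1+u+J_B)^2$, and let $u\to\infty$. Then $J\to q^2J_B$ and $uI\to q(2-q)(1+q^2J_B)-bq^2$. Now let $J_B\to\infty$. Eventually $I(0)>0$, and $I(\theta)/I(0)\to q^3(2-q)$. This limit exceeds $1$ on $(1,\hat q)$, is positive for $q<2$, and equals $\frac{27}{16}$ at $q=\frac32$.

\paragraph{Part 3} By part 1 we may assume $1<q<\hat q$. We have $\ell=1-q(2-q)R+bJ/k$ and $J>J_B$. So it suffices to prove each bound, as a weak inequality, for
\[
\varrho=\frac{1-q(2-q)R}{1-R_B}=(1+\Omega_B)\,\frac{1+\theta^2\Omega}{1+\Omega}.
\]

\emph{General economies.} Concavity of $\Omega$ and $\Omega(0)>0$ give $\Omega\le q^2\Omega_B$. The last fraction decreases in $\Omega$, because $\theta<1$. With $Z=1+q^2\Omega_B$, Cauchy--Schwarz yields
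\[
\varrho\ge\frac{(Z+q^2-1)(1-\theta^2+\theta^2Z)}{q^2Z}\ge\frac{\big(\sqrt{1-\theta^2}+\theta\sqrt{q^2-1}\big)^2}{q^2}=\sin^2\Big(\arcsin\theta+\arcsin\frac1q\Big).
\]
The angle lies in $(0,\pi/2)$, since $\theta^2+q^{-2}<1$ by \eqref{trib}. Its derivative in $q$ is
\[
\frac1{\sqrt{q(2-q)}}-\frac1{q\sqrt{q^2-1}},
\]
which has the sign of $q^3-2$. So the minimum is at $q=\sqrt[3]2$. There $1-\theta^2=q^2(q^2-1)$, and the bound equals $(1-q/2)(2q-1)^2=6q^2-\frac92q-3$.

At this $q$, Cauchy--Schwarz is an equality for $Z=q(q+1)$, that is, for $\Omega_B=\Omega^\circ:=(q^2+q-1)/q^2$. To approach the bound, take equal costs and $k=\Omega^\circ/\nu^2$. Give a mass $\nu$ of traders $e_i=1/\epsilon$, and give the others $e_i=\epsilon$. As $\epsilon\to0$, we have $\kappa\to\nu$ and $h\to(1-\nu)/(1+Y)$, locally uniformly in $Y$. So, for every $q$, $Y\to q^2\Omega^\circ$ and $\Omega\to(q^2\Omega^\circ+\nu)/(1-\nu)$. Now let $\nu\to0$. Then $\Omega\to q^2\Omega^\circ$ and $bJ/k=bq^2\kappa h\to0$, so $WL(\theta)/WL(0)$ tends to the bound.

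\emph{Homogeneous economies.} Here $\Omega=(1+J)/u$. Let $\rho=\sqrt{\Omega/\Omega_B}>1$, so that $\rho^2\le J/J_B$. By \eqref{fixedh},
\[
q=\sqrt{\frac J{J_B}}\;\frac{1+\Omega}{1+\Omega_B}\ \ge\ \tilde q:=\rho\big(h_B+(1-h_B)\rho^2\big)>\rho .
\]
In particular $\rho<\hat q$. Since $q(2-q)$ decreases for $q\ge1$, we may replace $q$ by $\tilde q$ in the first expression for $\varrho$. Using $R=(1-h_B)\rho^3/\tilde q$, we obtain
\begin{align*}
\varrho&\ge\frac{\big(1-(1-h_B)\rho^3\big)^2}{h_B}+(1-h_B)\rho^4\\
&=\frac{(\rho^3-1)^2}{h_B}+\rho^4(\rho^2-1)h_B+\rho^4-2\rho^3(\rho^3-1)\\
&\ge\Psi(\rho):=\rho^4-2\rho^2(\rho^3-1)(\rho-w),\qquad w=\sqrt{\rho^2-1}.
\end{align*}
The last step is the arithmetic--geometric mean inequality. Differentiating,
\[
\Psi'(\rho)=\frac{2\rho(\rho-w)}w\,(2w-\rho)\,(\rho^2w-\rho^3+1).
\]
The last factor is positive on $(1,\hat q)$, because $\rho^4w^2-(\rho^3-1)^2=-(\rho^4-2\rho^3+1)>0$. So $\Psi$ is minimal where $2w=\rho$, that is, at $\rho=2/\sqrt3$. There $\Psi=(24\sqrt3-16)/27$.

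At this $\rho$, the mean inequality is an equality for $h_B=2-3\sqrt3/4\in(0,1)$. Keep $h_B$ at this value, and let $u$ and $J_B$ tend to infinity with $(1+J_B)/u=1/h_B-1$. Choose $\theta$ so that $1+J=\frac43(1+J_B)$. Then $J/J_B\to\rho^2$ and $q\to\tilde q$. Moreover $bJ/k=ubJ/m\to0$, since $m=J_B(1+u+J_B)^2$. So $WL(\theta)/WL(0)$ tends to the bound. \qed

\subsection{Proof of Proposition \ref{tax}}

We first compute the loss under either scheme. Let the speculators' cost be $r\gamma$ and the slope of inverse supply be $\xi\beta$. Let $x/\gamma$ be the loading of $D_i$ on $s_i$. Put $\lambda=(1+b)/(r+\xi b)$ and $J=(\tau-\tau_0)/\tau_\varepsilon$. Proposition \ref{eq}, applied to the modified parameters, gives
\[
J=m\xi^2x^2,\qquad rx(1+u+J)=q,\qquad q\overline M=rx(1+J)V-\frac{rJ}{\xi b}S .
\]
Also $(\beta+\gamma)\overline D=\lambda(q\overline M+\mu_S+S)$. Since $\tau_0/\tau_S=ub^2/m$, formula \eqref{WL} becomes
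\begin{equation}\label{elltax}
\ell=\big(1-\lambda rx(1+J)\big)^2+\frac um\Big(b(1-\lambda)+\frac{\lambda rJ}\xi\Big)^2+(1+b)ux^2+(1-\lambda)^2\tau_0\mu_S^2 .
\end{equation}
We write $F_1=1+u+J$ and $F_3=1+u+3J$.

In this proposition $\xi=1$ and $r=1+\delta/\gamma$. Put $\sigma=\lambda r=1+b(1-\lambda)\in(0,1+b)$ and $n=\sigma(1+J)$. Then $\sigma-1$ has the sign of $\delta$, and
\[
\ell=(1-xn)^2+\frac um(n-1)^2+(1+b)ux^2+\frac{(\sigma-1)^2\tau_0\mu_S^2}{b^2}.
\]
As $r\to0$, $x\to\infty$ and so $\ell\to\infty$. As $r\to\infty$, $\lambda$ and $x$ are of order $1/r$, and \eqref{elltax} gives $\ell=\ell_\infty-C/r+O(r^{-2})$ with $C>0$. So a minimizer exists.

Let $\varphi=1+r/b$. Then $r\,\dd\sigma/\dd r=\sigma/\varphi$ and $r\,\dd x/\dd r=-xF_1/F_3$. Differentiating, and using $1/m=x^2/J$,
\[
\frac{\varphi r}{2\sigma x}\frac{\dd\ell}{\dd r}=(1-xn)K_1-uxK_2+\frac{(\sigma-1)\tau_0\mu_S^2}{b^2x},
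\]
where
\[
K_1=\varphi\frac{F_1}{F_3}(1+3J)-(1+J),\qquad
K_2=\varphi\frac{F_1}{F_3}\Big[2(n-1)+\frac{1+b}\sigma\Big]-\frac{(1+J)(n-1)}J .
\]
Let $K_3=\varphi\frac{F_1}{F_3}(1+b+2J)-(1+J)$. Then
\[
\sigma K_3-K_2=(\sigma-1)\left\{\varphi\frac{F_1}{F_3}\Big[\frac{(1+b)(1+\sigma)}\sigma-2\Big]+\frac{1+J}J\right\}.
\]
The term in braces is positive, because $\sigma<1+b$. Since $x\sigma=q\lambda/F_1$, it follows that
\begin{equation}\label{dtax}
\frac{\varphi r}{2\sigma x}\frac{\dd\ell}{\dd r}=K_1-\frac{q\lambda}{F_1}\big[(1+J)K_1+uK_3\big]+\mathcal E=\frac\Gamma{bF_3}+\mathcal E .
\end{equation}
Here $\mathcal E$ has the sign of $\delta$ (and vanishes at $\delta=0$), and expansion gives
\[
\Gamma=r(1-q\lambda)(1+J)(1+3J)+u\big[r-q\lambda\big(r(1+b)+b^2\big)\big]+uJ\big[3r+2b-q\lambda(2r+b)\big].
\]

\emph{Part 1.} Here $r\le1$, $\lambda\ge1$ and $q\ge(3+2b)/(2+b)>1$. The first two terms of $\Gamma$ are negative. The third is nonpositive if
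\[
q\ge\frac{(3r+2b)(r+b)}{(1+b)(2r+b)} .
\]
The right side increases in $r$, since its derivative has the sign of $6r^2+6rb+b^2$. It equals $(3+2b)/(2+b)$ at $r=1$. So $\Gamma<0$ and $\dd\ell/\dd r<0$.

\emph{Part 2.} Here $r\ge1$, $\lambda\le1$ and $q\le1/(1+b+b^2)$. The first and third terms of $\Gamma$ are positive, and the second is nonnegative. So $\dd\ell/\dd r>0$.

\emph{Part 3.} Let $r=1$ and fix $\theta$. By \eqref{fixedh}, every pair $u,J>0$ arises for some precisions. As $u\to\infty$,
\[
\frac\Gamma u\to1-q(1+b+b^2)+J\,[3+2b-q(2+b)].
\]
Between the two thresholds, this is negative for small $J$ and positive for large $J$. \qed

\subsection{Proof of Proposition \ref{tax2}}

\emph{Part 1.} Now $r=1+\delta/\gamma$ and $\xi=1+\delta/\beta$. We evaluate both partial derivatives of the equilibrium loss at $r=\xi=1$. Let $H=b-J+\theta(b+J)$. At this point $\Gamma=-\theta(1+J)F_3-(1+b)uH$, so \eqref{dtax} gives
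\begin{equation}\label{dr}
\frac1{2x}\frac{\partial\ell}{\partial r}=-\frac{\theta(1+J)}{1+b}-\frac{uH}{F_3}.
\end{equation}
The derivatives with respect to $\xi$ are
\[
\lambda'=-\frac b{1+b},\qquad x'=-\frac{2xJ}{F_3},\qquad J'=\frac{2JF_1}{F_3}.
\]
Moreover $x(1+J)=q-ux$. So \eqref{elltax} gives
\begin{align}
\frac1{2x}\frac{\partial\ell}{\partial\xi}
&=\lambda'\big[\theta(1+J)-(1+b)ux\big]+\frac{uJ}{F_3}(\theta-1-2bx)\nonumber\\
&=-\frac{b\theta(1+J)}{1+b}+\frac{uH}{F_3}.\label{dxi}
\end{align}
Therefore
\[
\frac\gamma{2x}\frac{\partial\ell}{\partial\delta}=-\frac{2\theta(1+J)}{1+b}+\frac{1-b}b\,\frac{uH}{F_3}.
\]
Multiplying by $-b(1+b)F_3$ gives the expression in the statement.

The three conditions are clearly sufficient for positivity. They are also necessary, because $u,J>0$ are arbitrary. Letting $u\to0$ forces $\theta\ge0$. Letting $u\to\infty$, with $J$ small or large, forces both brackets to be nonnegative. If $\theta=0$, the two brackets are opposite, so both vanish and the expression is zero.

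\emph{Part 2.} Under either scheme $\tau_0\EE\overline M^2\le1$, and
\[
\ell\ge\tau_0\EE\big(V+(1-\lambda)(\mu_S+S)-\lambda q\overline M\big)^2 .
\]
With $C=\tau_0(\mu_S^2+\tau_S^{-1})>0$, the triangle inequality gives
\[
\sqrt\ell\ge\sqrt{1+C(1-\lambda)^2}-\lambda q .
\]
Here $\lambda$ is strictly decreasing in $\delta$ and equals $1$ at $\delta=0$. At $\delta=0$ we have $\ell\to1$ as $q\to0$. So, for any neighborhood of $\delta=0$ and all small $q$, every $\delta$ outside that neighborhood is worse than $\delta=0$.

By the implicit function theorem, \eqref{elltax} extends smoothly to a neighborhood of $(q,\delta)=(0,0)$. At $q=0$ it equals $1+C(1-\lambda)^2$. So $\ell$ is strictly convex in $\delta$ on a fixed neighborhood of $0$, for all small $q$. It follows that the optimal $\delta$ exists, is unique, and tends to $0$ as $q\to0$.

Finally, at $\delta=0$ we have $J\to0$ and $H\to0$ as $q\to0$. By \eqref{dr} and \eqref{dxi}, $\partial\ell/\partial\delta>0$ at $\delta=0$ for small $q$, under both schemes. By convexity the optimal $\delta$ is negative. A negative function that tends to $0$ as $\theta\to-1$ cannot be nondecreasing. \qed

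\end{document}
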